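\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[Weak products on the bidisc]{Weak products on the bidisc need infinitely many terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H^2$ be the Hardy space of the bidisc. We prove that the weak product $H^2\odot H^2$ contains functions which are not finite sums of products of $H^2$ functions, and that for every $N$ it contains a function which requires exactly $N$ products. Moreover, any summable decreasing sequence occurs, up to absolute constants in its tail sums, as the best possible rate of convergence of a weak factorization.

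By theorems of Jury--Martin and Hartz, one product always suffices in a complete Pick space. Our results show that no finite version of this statement survives in the tensor product of two such spaces. They also hold on every polydisc of dimension at least two, and for the Hardy space of Dirichlet series.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Hardy space of the bidisc}, $H^2=H^2(\mathbb D^2)$, consists of the power series
\[
 f(z,w)=\sum_{m_1,m_2\ge0}\hat f(m_1,m_2)z^{m_1}w^{m_2}
\]
with square summable coefficients. We regard it as a subspace of $L^2(\mathbb T^2)$, with norm $\|\cdot\|$. The \emph{frequencies} of a function on $\mathbb T^2$ are the pairs $(m_1,m_2)$ at which its Fourier coefficient is nonzero. For an interval $I$, let $P_I$ be the orthogonal projection onto the frequencies having at least one coordinate in $I$.

Our basic result says that, at suitable frequencies, a product of two $H^2$ functions behaves like a matrix of rank two.

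\begin{thm}\label{thm:rank}
Let $n,M\ge1$ be integers and let $\epsilon>0$. There are a bounded interval $I\subset[M,\infty)$ and polynomials $\Phi_1,\dots,\Phi_n,\Psi_1,\dots,\Psi_n$ in the unit ball of $H^2$ with the following properties.
\begin{itemize}
\item[(i)] All frequencies of $\Phi_i\Psi_i$ lie in $I\times I$.
\item[(ii)] Let $\alpha_1\ge\dots\ge\alpha_n\ge0$, and let $f_k,g_k\in H^2$ with $\sum_k\|f_k\|\|g_k\|<\infty$. If $\sum_{k\ge1}f_kg_k$ and $\sum_i\alpha_i\Phi_i\Psi_i$ have the same coefficients on $I\times I$, then for every $N\ge0$
\begin{equation}\label{eq:rank}
 \sum_{i>2N}\alpha_i\le 80\sum_{k>N}\|P_If_k\|\|P_Ig_k\|+\epsilon\sum_{k\ge1}\|f_k\|\|g_k\|.
\end{equation}
\end{itemize}
\end{thm}

\subsection{Weak products}
Let $\mathcal H$ be a Hilbert function space. A \emph{weak factorization} of a function $h$ is an expansion
\[
 h=\sum_{k=1}^\infty f_kg_k,\qquad f_k,g_k\in\mathcal H,\qquad \sum_{k=1}^\infty\|f_k\|\|g_k\|<\infty .
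\]
The last sum is its \emph{cost}. The functions which have a weak factorization form the Banach space $\mathcal H\odot\mathcal H$, normed by the infimum of the costs. This construction goes back to Coifman, Rochberg and Weiss \cite{CRW}.

\begin{defn}
The \emph{length} of $h\in\mathcal H\odot\mathcal H$ is the least number of nonzero terms in a weak factorization of $h$. It may be infinite.
\end{defn}

All lengths are at most one in the Hardy space of the disc, by the theorem of F.~Riesz, and in the Bergman space of the disc, by that of Horowitz \cite{Hor}. Jury and Martin \cite{JM} proved the same for complete Pick spaces with the column-row property, and Hartz \cite{Har} showed that every complete Pick space has that property.

The space $H^2=H^2(\mathbb D)\otimes H^2(\mathbb D)$ is the simplest tensor product of two complete Pick spaces. Rudin \cite{Rud}, Miles \cite{Mil} and Rosay \cite{Ros} found functions in $H^1(\mathbb D^d)$ which are not single products, for $d\ge4$, $d=3$ and $d=2$ respectively. Ferguson and Lacey \cite{FL} asserted that $H^2\odot H^2=H^1$ on the bidisc, but the proof has a gap \cite{HTV}. Very recently the assertion was disproved by Limani, Perfekt and Rydhe \cite{LPR}, and also in \cite{Neh}. These counterexamples are functions \emph{outside} the weak product. They leave open whether every function inside it is a sum of, say, two products, and we know of no earlier result which excludes this. We show that infinite sums are unavoidable, and that their convergence can be as slow as the definition allows.

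\begin{thm}\label{thm:rate}
Let $s_1\ge s_2\ge\dots>0$ be summable. There is an $h\in H^2\odot H^2$ which has a weak factorization with $\|f_k\|\|g_k\|\le s_k$ for all $k$, and such that every weak factorization of $h$ satisfies
\begin{equation}\label{eq:rate}
 \sum_{k>N}\|f_k\|\|g_k\|\ge\frac1{1280}\sum_{k\ge16N}s_k
\end{equation}
for all sufficiently large $N$. In particular, $h$ has infinite length.
\end{thm}

For example, if $s_k=k^{-1}\log^{-2}(k+1)$, then $\sum_k(\|f_k\|\|g_k\|)^r=\infty$ for every $0<r<1$ and every weak factorization of $h$. Indeed, otherwise the decreasing rearrangement of the terms would have tails $O(N^{1-1/r})$.

\begin{thm}\label{thm:length}
Every positive integer is the length of some function in $H^2\odot H^2$. The functions of finite length form a meagre subset of $H^2\odot H^2$.
\end{thm}

\begin{cor}\label{cor:others}
Theorems~\ref{thm:rate} and~\ref{thm:length} remain true with $H^2$ replaced by $H^2(\mathbb D^d)$, $2\le d\le\infty$, or by the tensor product $H^2_d\otimes H^2_{d'}$ of any two Drury--Arveson spaces.
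\end{cor}

Under the Bohr correspondence, the case of $H^2(\mathbb D^\infty)$ is that of Dirichlet series with square summable coefficients.

These three statements follow quickly from Theorem~\ref{thm:rank}, so we deduce them now. The proof of Theorem~\ref{thm:rank} occupies Section~2.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For $m\ge0$ put $\beta_m=\sum_{2^{m+1}\le k<2^{m+2}}s_k$. Apply Theorem~\ref{thm:rank} with $n=2^m$ and $\epsilon=2^{-m}\beta_m$, choosing $M$ successively so that the resulting intervals $I_m$ are disjoint. Denote the polynomials by $\Phi_i^m,\Psi_i^m$, and let
\[
 h=\sum_{m\ge0}\sum_{i=1}^{2^m}s_{2^m+i-1}\Phi_i^m\Psi_i^m .
\]
This is a weak factorization of the required size.

Now take any weak factorization of $h$, of cost $\Lambda$, and let $N\ge\max(1,2\Lambda)$. If $2^m\ge4N$, the left side of \eqref{eq:rank} for the $m$th block is at least $2^{m-1}s_{2^{m+1}}\ge\beta_m/4$. The last term of \eqref{eq:rank} is $2^{-m}\beta_m\Lambda\le\beta_m/8$. Hence
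\[
 \beta_m\le640\sum_{k>N}\|P_{I_m}f_k\|\|P_{I_m}g_k\|.
\]
Sum this over all such $m$, the least of which satisfies $2^{m+1}<16N$. Since $\sum_m\|P_{I_m}f\|^2\le2\|f\|^2$ for every $f$, we obtain \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $\mathcal S_{N,R}$ be the set of sums of $N$ products of total cost at most $R$. It is closed in $H^2\odot H^2$, as one sees by normalizing $\|f_k\|=\|g_k\|$, passing to weak limits of the factors, and evaluating at points. By Theorem~\ref{thm:rate} it lies in a proper linear subspace, so it is nowhere dense. This proves the second assertion.

Suppose that no function has length $N+1$, for some $N\ge1$. By induction every finite sum of products then has length at most $N$. Put $n=6N+1$ and define $Q(\xi)=\sum_{i=1}^nf_ig_i$ for $\xi=(f_i,g_i)_{i\le n}\in(H^2)^{2n}$. The closed sets $Q^{-1}(\mathcal S_{N,R})$, $R\in\mathbb N$, cover $(H^2)^{2n}$. By Baire's theorem one of them contains a ball, with centre $\xi_0$ say. We have
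\[
 2Q(\xi)=Q(\xi_0+\xi)+Q(\xi_0-\xi)-2Q(\xi_0).
\]
By homogeneity there is therefore an $R'$ such that $Q(\xi)\in\mathcal S_{3N,R'}$ whenever all entries of $\xi$ have norm at most one. Apply Theorem~\ref{thm:rank} with all $\alpha_i=1$, and with $3N$ in place of $N$. It gives $1\le\epsilon R'$ for every $\epsilon>0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:others}]
Each of these spaces contains $H^2(\mathbb D^2)$ isometrically, as the functions of two of the variables. (In the tensor product we take one variable from each factor.) Setting the other variables equal to zero is contractive and multiplicative. So lengths, and lower bounds such as \eqref{eq:rate}, are unchanged in the larger space. Meagreness follows as before.
\end{proof}

\section{Proof of Theorem~\ref{thm:rank}}

We shall attach to a function on $\mathbb T^2$ a family of $n\times n$ matrix functions, indexed by pairs of leaves of a tree. For a product $fg$, the two mixed paraproducts contribute matrices of rank one. When we add the contributions of $L$ different scales, the function $\sum\alpha_i\Phi_i\Psi_i$ has size $L$, whereas all the remaining paraproducts have size $O(\sqrt L)$.

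The branching construction is modelled on Carleson's counterexample \cite{Car}, as presented by Tao \cite{Tao}. The use of widely separated frequencies to imitate martingales is standard; see \cite{Bou}. Lemma~\ref{lem:cluster} is a Carleson embedding which exploits holomorphy. Carleson embeddings on the bidisc are also the basis of \cite{LPR}, and we claim no priority for that idea. No result of these papers is used below. The letter $C$ denotes absolute constants.

\subsection{The tree and its frequencies}
The construction depends on an integer $L\ge1$, a trigonometric polynomial $p$, and a large integer $J$, chosen in this order.

Let $T$ be the full binary tree of depth $K=2^L$, with root $o$. A vertex $v$ has depth $|v|$ and \emph{height} $K-|v|$. Attach to each leaf $a$ one more vertex $a^*$, and call the enlarged tree $T^*$. The word ``leaf'' will always refer to $T$. We use two depth-first orders on $T^*$. In both, a vertex precedes its descendants. In $<_1$ the left subtree of each vertex precedes the right subtree, and in $<_2$ it follows it. If $r_1(v),r_2(v)\in\{1,2,\dots\}$ are the positions of $v$ in these orders, put
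\[
 \lambda_v=1000^{3Jr_1(v)},\qquad \mu_v=1000^{3Jr_2(v)} .
\]
For a leaf $a$ and $0\le i\le n$, put $\lambda_{a,i}=(i+1)\lambda_{a^*}$ and $\mu_{a,i}=(i+1)\mu_{a^*}$.

Choose a trigonometric polynomial $p$ on $\mathbb T$, of degree $D$ say, with
\begin{equation}\label{eq:p}
 0\le p\le1,\qquad\int p=\frac12,\qquad\int p(1-p)\le\frac{4^{-K}}{160K}.
\end{equation}
A Fej\'er mean of the indicator of a half circle will do. For $v\in T\setminus\{o\}$ let $p_v(z,w)=p(z^{\lambda_v}w^{-\mu_v})$.

Pick $(z,w)\in\mathbb T^2$ uniformly at random. Given $(z,w)$, pick independent bits $B_v\in\{0,1\}$, $v\in T\setminus\{o\}$, where $B_v=1$ with probability $p_v(z,w)$. We write $\E$ for the resulting expectation. For $v\in T$ put
\[
 \chi_v=\prod_tB_t,\qquad\pi_v=\prod_tp_t,
\]
where $t$ runs over the path from $o$ to $v$, omitting $o$. We call $v$ \emph{alive} if $\chi_v=1$. The polynomials and the interval in Theorem~\ref{thm:rank} will be
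\begin{equation}\label{eq:Phi}
 \Phi_i=\sum_{a\text{ leaf}}z^{\lambda_{a,i}}w^{\mu_{a,0}}\pi_a,\qquad
 \Psi_i=\sum_{a\text{ leaf}}z^{\lambda_{a,0}}w^{\mu_{a,i}}\pi_a,
\end{equation}
and $I=[1000^{3J},1000^{3J(\#T^*+1)}]$.

To analyse other functions we cut their Fourier series at the points
\[
 X_v=1000^\nu\lambda_v,\qquad Y_v=1000^\nu\mu_v\qquad(v\in T^*).
\]
The integer $\nu\in(J,2J]$ will be selected at the very end, and nothing defined so far depends on it. Put $\delta=(4D+n+2)1000^{-J}$ and assume that $\delta\le1/10$. The following facts, and their analogues for the second variable, are immediate.
\begin{itemize}
\item[(F1)] A product of functions $p_t$ with $t\le_1v$, each used at most twice, has only frequencies with $|m_1|\le\delta X_v$. This remains true after multiplication by one factor $z^{\lambda_{a,i}}$ with $a^*\le_1v$.
\item[(F2)] Suppose that the integers $k_s$, $|k_s|\le D$, are not all zero, and let $t$ be the $<_1$-last vertex with $k_t\ne0$. Then $\sum k_s\lambda_s$ has the sign of $k_t$, and its modulus is at least $\lambda_t/2$. This is at least $500X_u$ for every $u<_1t$.
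\end{itemize}

The \emph{first band} of $v\ne o$ is the interval $(X_{v'},X_v]$, where $v'$ is the $<_1$-predecessor of $v$. Second bands are defined in the same way from $Y$ and $<_2$. Let $S_{u,v}$ be the Fourier projection of $H^2$ onto $\{m_1\le X_u,\ m_2\le Y_v\}$. We allow $u=\infty$ or $v=\infty$, meaning that there is no restriction in that variable.

Call $F\in H^2$ \emph{clean} if none of its frequencies satisfies
\begin{equation}\label{eq:gaps}
 X_v<m_1\le100X_v\quad\text{or}\quad X_a<|m_1-\lambda_{a,i}|\le100X_a
\end{equation}
for a vertex $v\in T^*$, or a leaf $a$ and $1\le i\le n$, and none satisfies the analogous conditions on $m_2$. The sets of $m_1$ described by \eqref{eq:gaps} are disjoint for different values of $\nu$. Thus, if $F^{(\nu)}$ is obtained from $F\in H^2$ by deleting the forbidden frequencies,
\begin{equation}\label{eq:clean}
 \sum_{J<\nu\le2J}\|F-F^{(\nu)}\|^2\le2\|F\|^2 .
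\end{equation}

Say that a random variable has \emph{type $(u,v)$} if it is a finite sum of terms $\beta z^{m_1}w^{m_2}$, where $|m_1|\le X_u$, $|m_2|\le Y_v$, and $\beta$ is a function of the bits $B_t$ for which both $t\le_1u$ and $t\le_2v$.

\begin{lemma}\label{lem:rules}
Let $\xi$ have type $(u,v)$, let $F$ be clean, and let $U\subset T\setminus\{o\}$.
\begin{itemize}
\item[(a)] If each $t\in U$ satisfies $t>_1u$ or $t>_2v$, then $\E[\xi\prod_{t\in U}B_t]=2^{-\#U}\E\xi$.
\item[(b)] $\E[\xi F]=\E[\xi S_{u,v}F]$.
\item[(c)] If $u=v$ and $U$ is a chain of proper descendants of $v$, then
\[
 \E\Big[\xi\,(F-S_{v,v}F)\prod_{t\in U}B_t\Big]=0 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By (F1), the frequencies of $\tilde\xi=\E[\xi\,|\,z,w]$ satisfy $|m_1|\le2X_u$ and $|m_2|\le2Y_v$. Every frequency of $F-S_{u,v}F$ has $m_1>100X_u$ or $m_2>100Y_v$. This gives (b).

In (a) and (c), conditioning on $(z,w)$ replaces $\xi\prod B_t$ by $\tilde\xi\prod p_t$. Expand $\prod p_t$ into the constant $2^{-\#U}$ and terms of frequency $(\sum k_t\lambda_t,-\sum k_t\mu_t)$, with the $k_t$ not all zero. In (a), each of the latter terms has $|m_1|\ge500X_u$ or $|m_2|\ge500Y_v$ by (F2), and so contributes nothing.

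In (c), the deepest $t$ with $k_t\ne0$ is last in both orders. The two coordinates of the frequency therefore have opposite signs, and either $m_1\ge500X_v$ or $m_2\ge500Y_v$. Since $F$ has no negative frequencies, such a term again contributes nothing. The constant term contributes nothing by (b).
\end{proof}

Taking $\xi=1$ and $u=v=o$ in (a), we see that the $B_t$ are independent fair bits. In particular $\|\pi_a\|^2\le\int\pi_a=2^{-K}$ for each leaf $a$. By (F1) the summands in \eqref{eq:Phi} are analytic polynomials with disjoint sets of frequencies. Hence $\|\Phi_i\|,\|\Psi_i\|\le1$.

\subsection{Embedding estimates}
For $c\in T$ write $F^c=S_{u,v}F$, where $u$ and $v$ are the last descendants of $c$ in $T^*$ for $<_1$ and $<_2$ respectively.

\begin{lemma}\label{lem:cluster}
If $F$ is clean and $0\le m\le K$, then
\[
 \sum_{|c|=m}\E\big[\chi_c|F^c|^2\big]\le C\|F\|^2 .
\]
\end{lemma}

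\begin{proof}
Put $\Delta_o=S_{o,o}F$, and $\Delta_u=S_{u,u}F-S_{t,t}F$ if $u$ has parent $t$. Then $F^c$ is the sum of the $\Delta_u$ along the path from $o$ to $c$, and of $\rho_c=F^c-S_{c,c}F$.

These pieces are orthogonal with respect to the weight $\chi_c$. Indeed, the later of two pieces has the form $G-S_{v,v}G$, with $G$ clean and $v$ on the path. Apply Lemma~\ref{lem:rules}(c), taking for $\xi$ the product of $\chi_v$ and the conjugate of the earlier piece. Moreover $\E[\chi_c|\Delta_u|^2]=2^{|u|-m}\E[\chi_u|\Delta_u|^2]$ by part (a). Therefore
\begin{equation}\label{eq:orth}
 \sum_{|c|=m}\E[\chi_c|F^c|^2]=\sum_{|u|\le m}\E[\chi_u|\Delta_u|^2]+\sum_{|c|=m}\E[\chi_c|\rho_c|^2].
\end{equation}
Each frequency of $\rho_c$ has $m_1$ in the first band, or $m_2$ in the second band, of a proper descendant of $c$. So the last sum is at most $2\|F\|^2$. The term $u=o$ is at most $\|F\|^2$. By symmetry between the two variables, it remains to treat those $u$ which are right children.

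Let $u$ be the right child of $t$, and split $\Delta_u=\Delta_u'+\Delta_u''$, where
\[
 \Delta_u'=(S_{u,t}-S_{t,t})F,\qquad\Delta_u''=(S_{u,u}-S_{u,t})F .
\]
As $u$ is the $<_2$-successor of $t$, the function $\Delta_u''$ lives in the second band of $u$. Thus $\sum_u\|\Delta_u''\|^2\le\|F\|^2$.

Let $F_r$ be the part of $F$ with $m_1$ in the first band of $r$. Then
\[
 \Delta_u'=\sum_{t<_1r\le_1u}S_{\infty,t}F_r,
\]
and every such $r$ is a proper descendant of $t$. Because $F$ is clean, the first frequencies of two different summands differ by more than $99X_t$. By (F1) the summands are orthogonal with respect to $\chi_t$. Since $\chi_u\le\chi_t$, it follows that
\begin{equation}\label{eq:anc}
 \sum_u\E[\chi_u|\Delta_u'|^2]\le\sum_r\ \sum_{t\text{ proper ancestor of }r}\E[\chi_t|S_{\infty,t}F_r|^2].
\end{equation}

Fix $r$, with proper ancestors $o=t_0,t_1,\dots$. Put $d_0=S_{\infty,t_0}F_r$ and $d_i=(S_{\infty,t_i}-S_{\infty,t_{i-1}})F_r$. Since $|d_i|^2$ has type $(r,t_i)$, Lemma~\ref{lem:rules}(a) gives $\E[\chi_{t_j}|d_i|^2]\le2^{i-j}\|d_i\|^2$ for $i\le j$. By the inequalities of Minkowski and Young, the inner sum in \eqref{eq:anc} is at most
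\[
 \sum_j\Big(\sum_{i\le j}2^{(i-j)/2}\|d_i\|\Big)^2\le12\sum_i\|d_i\|^2\le12\|F_r\|^2 .
\]
Summing over $r$ finishes the proof.
\end{proof}

A \emph{window} is a pair $W=(a,b)$ of leaves, with $a$ to the left of $b$, whose last common ancestor has height $\tau\ge2$. Its \emph{level} is the integer $\ell\in[1,L]$ with $2^{\ell-1}<\tau\le2^\ell$. There are at most $4^K$ windows. Let $Z(W)$ be the number of alive leaves strictly between $a$ and $b$, and define
\[
 \sigma_W=2^{-\ell}\chi_a\chi_b\,\mathbf 1_{\{Z(W)<2^{\ell+1}\}} .
\]
Every vertex $t$ on the path to a leaf between $a$ and $b$, inclusive, satisfies $t\le_1b$ and $t\le_2a$. So $\sigma_W$ has type $(b,a)$.

For fixed $b$ and $\ell$, at most $2^{\ell+1}$ of the weights $\sigma_{(a,b)}$ are nonzero at any point. Hence
\begin{equation}\label{eq:rows}
 \sum_a\sigma_{(a,b)}\le2L,\qquad\sum_a\sigma_{(a,b)}^2\le2,
\end{equation}
and the same bounds hold for sums over $b$ with $a$ fixed.

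\begin{lemma}\label{lem:mass}
We have $\sum_W\E[\sigma_W\pi_a\pi_b]\ge L/20$.
\end{lemma}

\begin{proof}
There are $2^{K-\tau}4^{\tau-1}$ pairs with a given $\tau$, and both leaves are alive with probability $2^{-K-\tau}$. So the expected number of such alive pairs is $1/4$.

Condition on $a$ and $b$ being alive. The leaves between them belong to at most $2(\tau-1)$ subtrees branching off the paths to $a$ and $b$. Each subtree contains $1/2$ of an alive leaf on average. By Markov's inequality, $Z(W)<2^{\ell+1}$ with conditional probability at least $1/2$. Each level comprises $2^{\ell-1}$ values of $\tau$, so $\sum_W\E\sigma_W\ge L/16$.

Finally, $\sigma_W\le B_t$ for each $t\neq o$ on the two paths, which gives
\[
 \E[\sigma_W(1-\pi_a\pi_b)]\le2K\int p(1-p).
\]
By \eqref{eq:p} these errors add up to at most $1/80$.
\end{proof}

\begin{lemma}\label{lem:window}
\begin{itemize}
\item[(a)] If $F$ is clean, then
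\[
 \sum_{W=(a,b)}\E\big[\sigma_W^2|S_{b,a}F|^2\big]\le CL\|F\|^2 .
\]
\item[(b)] If $G$ is clean and is a polynomial in $z$, then for each leaf $b$
\[
 \sum_a\E\big[\sigma_{(a,b)}|S_{\infty,a}G|^2\big]\le2L\|G\|^2,\quad
 \sum_a\E\big[\sigma_{(a,b)}^2|S_{\infty,a}G|^2\big]\le2\|G\|^2 .
\]
The symmetric statement holds for $S_{b,\infty}G$, with $a$ fixed.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix a level $\ell$ and a vertex $c$ of height $2^\ell$. In this paragraph and the next, sums run over the windows of level $\ell$ below $c$. Write
\[
 F_W=S_{b,a}F=S_{b,a}F^c,\qquad\Sigma=\sum\E[\sigma_W^2|F_W|^2],\qquad\Gamma=\sum\sigma_W^2 .
\]
Lemma~\ref{lem:rules}(b) gives $\Sigma=\E[\chi_cF^c\sum\sigma_W^2\overline{F_W}]$. Two applications of the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:schur}
 \Sigma^2\le\E[\chi_c|F^c|^2]\ \sum\E\big[\Gamma\sigma_W^2|F_W|^2\big].
\end{equation}

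We have $\Gamma\le2^{1-\ell}Z_c$, where $Z_c$ is the number of alive leaves below $c$. Fix $W$ and put $\xi=\sigma_W^2|F_W|^2$, which has type $(b,a)$. Where $\xi\ne0$, there are at most $2^{\ell+1}+1$ alive leaves between $a$ and $b$ inclusive. The other leaves below $c$ lie in at most $2^{\ell+1}$ subtrees, which branch off to the left of the path to $a$ or to the right of the path to $b$. Every vertex $t$ of these subtrees has $t>_2a$ or $t>_1b$. By Lemma~\ref{lem:rules}(a), each subtree contributes at most $\frac12\E\xi$ to $\E[Z_c\xi]$. Consequently
\[
 \E[\Gamma\xi]\le2^{1-\ell}(2^{\ell+1}+1+2^\ell)\E\xi\le7\E\xi .
\]
Now \eqref{eq:schur} gives $\Sigma\le7\E[\chi_c|F^c|^2]$.

Every window of level $\ell$ lies below exactly one such $c$. Sum over $c$ using Lemma~\ref{lem:cluster}, and then over the $L$ levels.

(b) Let $q\in\{1,2\}$ and $\Sigma=\sum_a\E[\sigma_{(a,b)}^q|S_{\infty,a}G|^2]$. By Lemma~\ref{lem:rules}(b),
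\[
 \Sigma=\E\Big[G\sum_a\sigma_{(a,b)}^q\overline{S_{\infty,a}G}\Big]
 \le\|G\|\,\Big\|\sum_a\sigma_{(a,b)}^q\Big\|_\infty^{1/2}\Sigma^{1/2}.
\]
The claim follows from \eqref{eq:rows}.
\end{proof}

\subsection{The matrix of a window}
Let $\mathcal K_R$ be the Fej\'er kernel with coefficients $(1-|m|/R)_+$. For $W=(a,b)$ put
\[
 V_W=(2\mathcal K_{20X_b}-\mathcal K_{10X_b})\otimes(2\mathcal K_{20Y_a}-\mathcal K_{10Y_a}).
\]
Its coefficients equal $1$ when $|m_1|\le10X_b$ and $|m_2|\le10Y_a$. They vanish when $|m_1|\ge20X_b$ or $|m_2|\ge20Y_a$. For $\varphi\in L^1(\mathbb T^2)$ define an $n\times n$ matrix function by
\[
 (\Theta_W\varphi)_{ij}=V_W*\big(z^{-\lambda_{b,i}}w^{-\mu_{a,j}}\varphi\big),\qquad1\le i,j\le n .
\]
It depends only on the frequencies of $\varphi$ with $m_1$ in the first band of $b^*$ and $m_2$ in the second band of $a^*$. These lie in $I\times I$.

Replacing the minus signs in $V_W$ by plus signs gives an even majorant of $|V_W|$ of mass $9$. The trigonometric polynomial $\omega_W=\E[\sigma_W\,|\,z,w]$ has at most $(2D+1)^{\#T}$ coefficients, each of modulus at most one. Its frequencies satisfy $|m_1|\le\delta X_b$ and $|m_2|\le\delta Y_a$. Since $\delta\to0$ as $J\to\infty$, we may assume that $|V_W|*\omega_W\le9\omega_W+4^{-K}$ for all $W$ and $\nu$. Then
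\begin{equation}\label{eq:filter}
 \E[\sigma_W|V_W*\varphi|]\le9\E[\sigma_W|\varphi|]+4^{-K}\|\varphi\|_{L^1}.
\end{equation}

We write $\|\cdot\|_{S_1}$ for the trace norm of a matrix.

\begin{lemma}\label{lem:product}
If $f,g$ are clean, then $\Theta_W(fg)=A_W+R_W$, where $A_W$ has rank at most two at every point of $\mathbb T^2$, and
\begin{align}
 \sum_W\E\big[\sigma_W\|A_W\|_{S_1}\big]&\le4L\|P_If\|\|P_Ig\|,\label{eq:A}\\
 \sum_W\E\big[\sigma_W\|R_W\|_{S_1}\big]&\le Cn^2\sqrt L\,\|f\|\|g\|.\label{eq:R}
\end{align}
\end{lemma}

\begin{proof}
Fix $W=(a,b)$ and $i,j$, and write $X=X_b$, $\lambda=\lambda_{b,i}$. The first frequencies of a clean function are of four kinds:
\[
\begin{array}{ll}
 \text{low: }0\le m_1\le X,&\quad\text{middle: }100X<m_1<\lambda-100X,\\
 \text{top: }|m_1-\lambda|\le X,&\quad\text{high: }m_1>\lambda+100X .
\end{array}
\]
The sum of two of them can be within $20X$ of $\lambda$ only for the pairings (low, top), (top, low) and (middle, middle). The same holds in the second variable, with $Y_a$ and $\mu_{a,j}$. Thus nine products of a piece of $f$ and a piece of $g$ contribute to $(\Theta_W(fg))_{ij}$.

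In two of these, one factor is top in $z$ and low in $w$, and the other is low in $z$ and top in $w$. They will form $A_W$. Let $f_{b,i}$ be the part of $f$ with $|m_1-\lambda_{b,i}|\le X_b$, and let $g^{a,j}$ be the part of $g$ with $|m_2-\mu_{a,j}|\le Y_a$. Convolution with $V_W$ leaves these two terms unchanged, so
\[
 (A_W)_{ij}=\big(z^{-\lambda_{b,i}}S_{\infty,a}f_{b,i}\big)\big(w^{-\mu_{a,j}}S_{b,\infty}g^{a,j}\big)+(f\leftrightarrow g).
\]
The first bracket does not depend on $j$, and the second does not depend on $i$. So each of the two terms has rank at most one. The trace norm of the first term is
\[
 \Big(\sum_i|S_{\infty,a}f_{b,i}|^2\Big)^{1/2}\Big(\sum_j|S_{b,\infty}g^{a,j}|^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:window}(b), its contribution to \eqref{eq:A} is at most
\[
 2L\Big(\sum_{b,i}\|f_{b,i}\|^2\Big)^{1/2}\Big(\sum_{a,j}\|g^{a,j}\|^2\Big)^{1/2}\le2L\|P_If\|\|P_Ig\|.
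\]
The second term is treated in the same way, and \eqref{eq:A} follows.

The other seven products form $R_W$. Fix $i,j$ and one of the seven patterns, and let $W$ vary. In this pattern one factor $G_W$ is middle or top in each variable, and the other factor $F_W$ is low or middle in each variable. By symmetry we may suppose that $F_W$ is a piece of $f$ and $G_W$ is a piece of $g$. The frequencies of $G_W$ lie in the product of the first band of $b^*$ and the second band of $a^*$. Hence $\sum_W\|G_W\|^2\le\|g\|^2$. We also have
\[
 \sum_W\E[\sigma_W^2|F_W|^2]\le CL\|f\|^2 .
\]
If $F_W$ is low in both variables, this is Lemma~\ref{lem:window}(a). If it is middle in $z$ and low in $w$, apply Lemma~\ref{lem:window}(b) for each $b$ to the part of $f$ which is middle in $z$; these parts are orthogonal for different $b$. The reverse case is symmetric. If $F_W$ is middle in both variables, the $F_W$ are orthogonal and $\sigma_W\le1$.

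It follows that $\sum_W\E[\sigma_W|F_WG_W|]\le C\sqrt L\|f\|\|g\|$. Now apply \eqref{eq:filter}, recall that there are at most $4^K$ windows, and bound the trace norm by the sum of the moduli of the $n^2$ entries. This proves \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By \eqref{eq:Phi}, the product $\Phi_i\Psi_i$ is the sum over pairs of leaves $e,e'$ of
\[
 z^{\lambda_{e',i}+\lambda_{e,0}}\,w^{\mu_{e',0}+\mu_{e,i}}\,\pi_e\pi_{e'} .
\]
We locate the frequencies of this term using (F1). If $e$ is to the left of $e'$, they satisfy $|m_1-\lambda_{e',i}|\le X_{e'}$ and $|m_2-\mu_{e,i}|\le Y_e$. If $e$ is to the right of $e'$, they satisfy $|m_1-\lambda_{e,0}|\le X_e$ and $|m_2-\mu_{e',0}|\le Y_{e'}$. If $e=e'$, they lie in the first and second bands of the same vertex $e^*$. This proves (i).

The terms of the last two kinds are annihilated by every $\Theta_W$. A term of the first kind is seen only by the $(i,i)$ entry of the window $(e,e')$. So if $h=\sum f_kg_k$ is as in (ii), then for every window $W=(a,b)$
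\begin{equation}\label{eq:diag}
 \Theta_Wh=z^{\lambda_{a,0}}w^{\mu_{b,0}}\,\pi_a\pi_b\,\operatorname{diag}(\alpha_1,\dots,\alpha_n).
\end{equation}

Let $\Lambda=\sum\|f_k\|\|g_k\|$. We may assume that $\|f_k\|=\|g_k\|$ for all $k$. By \eqref{eq:clean} we can choose $\nu$ so that the clean functions $f_k'=f_k^{(\nu)}$ and $g_k'=g_k^{(\nu)}$ satisfy
\[
 \sum_k\big(\|f_k-f_k'\|^2+\|g_k-g_k'\|^2\big)\le4\Lambda/J .
\]
Then $h=\sum_kf_k'g_k'+h_0$, where $\|h_0\|_{L^1}\le3\Lambda/\sqrt J$. Write $\Theta_W(f_k'g_k')=A_W^k+R_W^k$ as in Lemma~\ref{lem:product}.

At each point of $\mathbb T^2$, the matrix $\sum_{k\le N}A_W^k$ has rank at most $2N$. The distance in trace norm from a matrix to those of rank at most $2N$ is the sum of its singular values after the first $2N$; see \cite{Mir}. So \eqref{eq:diag} gives the pointwise inequality
\[
 \pi_a\pi_b\sum_{i>2N}\alpha_i\le\sum_{k>N}\|A_W^k\|_{S_1}+\sum_{k\ge1}\|R_W^k\|_{S_1}+\|\Theta_Wh_0\|_{S_1}.
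\]
Multiply by $\sigma_W$, take expectations and sum over $W$. Using Lemmas~\ref{lem:mass} and~\ref{lem:product}, together with $\|V_W\|_{L^1}\le9$, we obtain
\[
 \frac L{20}\sum_{i>2N}\alpha_i\le4L\sum_{k>N}\|P_If_k\|\|P_Ig_k\|+Cn^2\sqrt L\,\Lambda+\frac{27n^24^K}{\sqrt J}\Lambda .
\]

It remains to fix the parameters. Choose $L$ with $20Cn^2/\sqrt L\le\epsilon/2$, and then choose $p$ as in \eqref{eq:p}. Finally take $J$ so large that the earlier requirements on it hold, that $1000^{3J}\ge M$, and that $540n^24^K/\sqrt J\le\epsilon/2$. These choices depend only on $n$, $M$ and $\epsilon$. Dividing by $L/20$ gives \eqref{eq:rank}.
\end{proof}

\end{document}
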